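\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\var}{{{\mathbb P}_\Sigma}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Noether-Lefschetz components in toric threefolds]{Noether-Lefschetz components of small codimension in toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

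\begin{abstract}
Let $\beta$ be an ample class on a smooth projective toric threefold, with $K+\beta$ nef. We compute the exact codimension of the Noether-Lefschetz locus of $|\beta|$. It is the minimum of $\beta\cdot C+1-h^0(N_C)$ over the invariant curves $C$ that do not lie in a plane of $\beta$-degree one. For simplicial toric threefolds we prove sharp lower bounds, with no assumption on Castelnuovo-Mumford regularity or on multiplication maps. The bounds stated by Bruzzo-Grassi and by Lanza-Martino for $K+\beta=n\eta$ need a correction, which comes from curves in the toric boundary. For $n\ge 8$ and every ample Cartier class $\eta$ we show that these curves account for all components of codimension at most $n$.
\end{abstract}

\maketitle

\section{Introduction}

Among the smooth surfaces of degree $d\ge4$ in $\PP^3$, those with Picard number at least two form a countable union of proper subvarieties, the Noether-Lefschetz locus. By a theorem of Green \cite{Green} and Voisin \cite{Voisin} its codimension is $d-3$, a value attained by the surfaces that contain a line. On other smooth threefolds, Lopez and Maclean \cite{LopMac} gave lower bounds in terms of Castelnuovo-Mumford regularity, and Otwinowska \cite{Otw} described the largest components for high multiples of a very ample class.

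Let $\var$ be a projective simplicial toric threefold with anticanonical class $\beta_0$, and let $\beta$ be an ample Cartier class. We write $\NL(\beta)$ for the locus of quasi-smooth surfaces in $|\beta|$ whose Picard number exceeds that of $\var$. Bruzzo and Grassi \cite[Theorems 4.11 and 4.12]{BG} considered $\beta=\beta_0+n\eta$, with $\eta$ ample, primitive and $0$-regular. They stated the bound $\codim\NL(\beta)\ge n$ under conditions which hold when $\beta$ is $0$-regular with respect to $\eta$. Lanza and Martino \cite{LanMar} raised it to $n+1$; see also \cite{BM1}, and \cite{BM2} for asymptotic results. The condition on $\eta$ leaves only $\PP^3$, $\PP[1,1,2,2]$ and the smooth rational normal scrolls (Remark \ref{regular}).

Our main result gives the exact codimension on every smooth projective toric threefold. Its only hypothesis on the ample class is the analogue of $d\geq 4$. By a \emph{plane} we mean an invariant divisor $G\simeq\PP^2$ with $\beta|_G=\cO(1)$.

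\smallskip\noindent{\bf Theorem \ref{exact}.} {\em Let $\var$ be smooth, $\beta$ ample and $\beta-\beta_0$ nef. Then
$$\codim\NL(\beta)=\min_C\ \bigl(\beta\cdot C+1-h^0(N_{C/\var})\bigr),$$
where $C$ runs over the invariant curves not contained in a plane.}
\smallskip

When $\beta=\beta_0+n\eta$, the number attached to $C$ is $n\,\eta\cdot C+1-h^1(N_{C/\var})$. The last term cannot be dropped. On scrolls that satisfy all the hypotheses of \cite{BG} and \cite{LanMar}, the codimension takes every value from $1$ to $n+1$, so those bounds do not hold as stated (Example \ref{scrolls}). The additional components are \emph{boundary components}: their Hodge class is a combination of curves lying outside the open torus. Once these are set apart, regularity is not needed and $\var$ may be singular. Let $m(\beta)$ be the least degree of $\beta$ on an invariant curve.

\smallskip\noindent{\bf Theorem \ref{gorenstein}.} {\em Let $\var$ be simplicial, and let $\eta$ and $\beta=\beta_0+n\eta$ be ample Cartier classes, $n\ge3$. A component of $\NL(\beta)$ which is not a boundary component has codimension at least $n$. It has codimension at least $n+1$ if $n\ge8$, or if $m(\beta)>n$, as happens when $\var$ is Fano. In all cases
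$$\codim\NL(\beta)\ge\min\{n+1,\ m(\beta)-1\}.$$}

\noindent{\bf Theorem \ref{simplicial}.} {\em For every ample Cartier class $\beta$ on a simplicial toric threefold $\var\neq\PP^3$, one has $\codim\NL(\beta)\ge m(\beta)-2$.}
\smallskip

Both bounds on $\codim\NL(\beta)$ are attained (Example \ref{sharp}). We do not obtain an exact formula for singular $\var$, nor a list of all components of minimal codimension, and we do not know whether the condition $n\ge8$ is needed.

The proofs do not use the Jacobian ring. We intersect a component with a decreasing sequence of linear subsystems, lowering its codimension by one at each step, and conclude by monodromy. Each step rests on a variant of the multiplication lemma of \cite{Green}. The idea of finding in a Hodge locus a linear system defined by the square of an ideal, and then using monodromy with base locus, is due to Otwinowska \cite{Otw} and Otwinowska-Saito \cite{OS}.

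Section \ref{prelim} fixes the notation, and Section \ref{systems} contains the linear algebra and the dimension counts. The lower bounds are proved in Section \ref{loci}. Section \ref{small} treats smooth threefolds and the examples.

\section{Preliminaries}\label{prelim}

\subsection{Polytopes and linear systems}\label{polytopes}
We work over $\C$ and refer to \cite{CLS} for toric geometry. Let $\T$ be the torus of $\var$, $M$ its character lattice, $\Delta$ the polytope of $\beta$, and $\Delta^\circ$ the interior of $\Delta$. The spaces
$$V=H^0(\var,\cO(\beta))\supset V^\circ\simeq H^0(\var,\cO(\beta-\beta_0))$$
consist of the Laurent polynomials with exponents in $\Delta$ and in $\Delta^\circ$. The edge of $\Delta$ corresponding to an invariant curve $C$ has lattice length $\beta\cdot C$. If $\beta-\beta_0$ is Cartier and nef, its polytope lies in $\Delta^\circ$ and has parallel edges of lengths $(\beta-\beta_0)\cdot C\geq0$.

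We write $A\preceq B$ if $B$ contains a translate of $A$ by a lattice vector. The primitive edge vectors $v_1,v_2,v_3$ at a vertex of $\Delta$ define a \emph{vertex tetrahedron} $\Theta=\conv(0,v_1,v_2,v_3)$. It satisfies $m(\beta)\Theta\preceq\Delta$, and $\Theta\preceq\Delta_\eta$ for the polytope $\Delta_\eta$ of any ample Cartier class $\eta$.

If $A,B$ are finite dimensional spaces of Laurent polynomials, $AB$ is the span of the products. For an irreducible curve $C$ in the torus, $\rk_CA$ is the dimension of $A|_C$. When both ranks are positive, comparing orders of vanishing at a smooth point of $C$ gives
\begin{equation}\label{hopf}
\rk_C(AB)\ge\rk_CA+\rk_CB-1 .
\end{equation}

\subsection{Surfaces and their periods}
We assume $V^\circ\ne0$. Let $U\subset V$ be the open set of those $f$ that define a quasi-smooth surface $X_f$. These surfaces are irreducible orbifolds, smooth in $\T$, and the groups $H^2(X_f,\Q)$ form a polarized variation of pure Hodge structure. Let $dx/x$ be an invariant volume form on $\T$. The map $b\mapsto\omega_b=\Res(bf^{-1}dx/x)$ identifies $V^\circ$ with $H^{2,0}(X_f)$ \cite{BC}.

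Let $\lambda$ be a flat rational class on a simply connected open subset of $U$. Its periods $P_b(f)=\langle\lambda,\omega_b\rangle$ are holomorphic in $f$. For $a_1,\dots,a_k\in V$, differentiation under the integral over a tube gives
\begin{equation}\label{deriv}
\partial_{a_1}\cdots\partial_{a_k}P_b(f)=(-1)^kk!\,\Bigl\langle\lambda,\Res\frac{a_1\cdots a_kb}{f^{k+1}}\frac{dx}x\Bigr\rangle .
\end{equation}
We shall only use that the right side is a linear function of the product $a_1\cdots a_kb$.

\subsection{Components and boundary components}

\begin{defin}
Let $\lambda$ be as above, and not in the image of $H^2(\var,\Q)$. A component of $\NL(\beta)$ is an irreducible component $Z$ of the analytic set where all periods of such a class $\lambda$ vanish. It is a boundary component if $\lambda$ restricts to zero on $X_f\cap\T$ for all $f\in Z$.
\end{defin}

The locus $\NL(\beta)$ is a countable union of components, and $\codim\NL(\beta)$ is the least of their codimensions in $V$. We use two facts about a nonempty Zariski open set $\Omega\subset\T$ meeting $X_f$. First, the kernel of $H^2(X_f)\to H^2(X_f\cap\Omega)$ is spanned by the curves in $X_f\setminus\Omega$. Second, the nonvanishing of $\lambda$ on $X_f\cap\Omega$ is an open condition on $f$, because compact cycles deform.

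\section{Linear systems of Laurent polynomials}\label{systems}

\subsection{Multiplication}
The following lemma is a variant of the one in \cite{Green}.

\begin{lemma}\label{eigen}
Let $\Lambda,I$ be finite dimensional spaces of Laurent polynomials, with $\dim I\ge2$. Let $T\subset\Lambda$ have codimension $s\ge1$, and assume $TI^s\ne\Lambda I^s$. Then there are nonzero $\alpha\in\Lambda^*$ and $p\in I^*$ such that $\alpha(T)=0$ and, for $a,a'\in\Lambda$ and $h,h'\in I$,
\begin{equation}\label{relation}
\alpha(a)p(h)=\alpha(a')p(h')\quad\text{whenever}\quad ah=a'h'.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $\Lambda\otimes I\to\Lambda I$. On the projective space of lines in $I^*$ there is a natural map $R\otimes\cO\to(\Lambda/T)\otimes\cO(1)$. If it is not surjective at a point $p$, a linear form $\alpha$ annihilating the image has the required properties.

Suppose it is surjective. The Buchsbaum-Rim complex \cite[Appendix B.2]{Laz} resolves its kernel $\mathcal R$, with $i$-th term a sum of copies of $\cO(-s-i)$, $i\ge0$. Hence $\mathcal R$ is $s$-regular and $H^1(\mathcal R(s-1))=0$. So $R\otimes\operatorname{Sym}^{s-1}I$ surjects onto $(\Lambda/T)\otimes\operatorname{Sym}^sI$, and therefore onto $\Lambda I^s/TI^s$. This last map is zero by the definition of $R$, a contradiction.
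\end{proof}

\subsection{Curves over lines}\label{lines}
Let $\Theta=\conv(v_0,\dots,v_3)$ be a lattice tetrahedron with $v_0=0$, and let $M_\Theta\subset M$ be the lattice generated by its vertices. It is \emph{unimodular} if $M_\Theta=M$. Put
$$y_i=x^{v_i},\qquad H=\langle y_0,\dots,y_3\rangle,\qquad H'=\langle y_0^{-1},\dots,y_3^{-1}\rangle .$$
The space $H$ defines an isogeny $\pi$ from $\T$ onto the torus $\T_0$ of $\PP^3$. We say that an irreducible curve $C\subset\T$ lies \emph{over} the closure of $\pi(C)$.

\begin{lemma}\label{linecount}
The polynomials in $V$ that vanish on some curve over a line form a constructible set of codimension greater than $r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $r\Theta\preceq\Delta^\circ$ and $r\Theta+(-\Theta)\preceq\Delta$;
\item[(ii)] $\beta=\beta_0+n\eta$ with $\eta$ ample Cartier, $\Theta\preceq\Delta_\eta$, and $n\ge\max\{3,r\}$.
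\end{enumerate}
\end{lemma}

\begin{proof}
A line $L$ meeting $\T_0$ has $\delta\in\{2,3,4\}$ points outside $\T_0$, which we call punctures. The lines with a given $\delta$ form a family of dimension $\delta$. So it is enough to show that $\rk_CV\ge r+1+\delta$ for $C$ over $L$. Choose a place of $C$ over each puncture. Their valuations give nonzero linear forms $\nu_1,\dots,\nu_\delta$ on $M$. The least value of $\nu_i$ on $V|_C$ is $\min_\Delta\nu_i$, and it is not attained on $V^\circ|_C$.

(i) By Lagrange interpolation, $H'|_L$ is, up to a common factor, the space of all binary forms of degree $\delta-1$. Thus $V|_C$ contains, up to a common factor, all binary forms of degree $r+\delta-1$. Suppose it contains nothing else. Then the forms coming from $V^\circ$ vanish at the $\delta$ punctures, and $\rk_CV^\circ\le r$. This is impossible, as $\rk_CV^\circ\ge\rk_CH^r=r+1$.

(ii) If $H^0(\cO(\eta))$ has rank at least $3$ on $C$, then $\rk_CV^\circ\ge2n+1$ by \eqref{hopf}, and $\rk_CV\ge2n+2\ge n+5$.

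Otherwise, assuming $\Theta\subset\Delta_\eta$, each monomial of $\Delta_\eta$ restricts to an element of $H|_C$ without zeros on $C$, hence to a multiple of some $y_i$. Let $M_1$ be the group of characters constant on $C$. The quotient $M/M_1$ has rank $\delta-1$, and the lattice points of $\Delta_\eta$ map onto the vertices of a simplex $\sigma$ with inner normals $\nu_i$. Since $\Delta$ and $\Delta_\eta$ have the same normal fan, the image of $\Delta$ is a translate of $d\sigma$, with $d>n$.

We claim that each facet of this simplex has the image of a lattice point of $\Delta$ in its relative interior. For $\delta=2$ this is clear. For $\delta=3$, each side is the image of an edge path of $\Delta$. The primitive steps of the path are differences of lattice points of $\Delta_\eta$, so they map to $0$ or to an edge vector of $\sigma$; the claim follows as $d>1$. For $\delta=4$ we have $M_1=0$, and $d$ is an integer, at least $4$, which again gives the claim.

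For each $i$, exactly one of the $\delta$ monomials so obtained minimizes $\nu_i$. They are therefore independent on $C$ modulo $V^\circ$, and $\rk_CV\ge\delta+\rk_CV^\circ\ge\delta+n+1$.
\end{proof}

\subsection{Reducible curves in toric surfaces}
We use Ruzsa's inequality \cite{Ruzsa}: if $A,B\subset\Z^2$ are finite, $|A|\ge|B|$, and $A+B$ is not contained in a line, then $|A+B|\ge|A|+2|B|-3$.

\begin{lemma}\label{reducible}
Let $F$ be a lattice polygon, $\tau$ a lattice triangle, and $w\neq 0$ a lattice vector not parallel to a side of $\tau$. Assume $r\tau+[0,w]\preceq F$. Among the Laurent polynomials with exponents in $F$, the products of two nonunits form a constructible set of codimension greater than $r$.
\end{lemma}

\begin{proof}
For $r=0$ this is Bertini's theorem, so let $r\ge1$. Write such a product as $gg'$, where $g$ is an irreducible factor whose Newton polygon has the least number $e$ of lattice points. That of $g'$ has $e'\ge e$ lattice points. Up to translation there are finitely many possibilities for the two polygons, and we fix one.

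If $e\ge r+3$, the polygon of $g$ is not a segment, because $g$ is irreducible. Then $F$ has at least $e'+2e-3$ lattice points, while the products depend on at most $e+e'-1$ parameters. The codimension is at least $e-2>r$.

Now let $e\le r+2$, so that $C=\{g=0\}$ depends on at most $r+1$ parameters. The vertices of $\tau$ define a map to $\PP^2$. Let $A$ be the restriction to $C$ of the forms of degree $r$ on $\PP^2$. Vanishing on $C$ imposes at least $h=\dim(A+x^wA)$ conditions, and $h>\dim A$ unless $x^w$ is constant on $C$. There are three cases.

Suppose $C$ is not over a line. Then $\dim A\ge2r+1$. Either $h\ge2r+2$, or $x^w$ is constant on $C$ and $C$ depends on one parameter. Either way the codimension is at least $r+1$.

Suppose $C$ is over a line with two punctures. Then $C$ depends on one parameter, and the character given by a side of $\tau$ is constant on $C$. So $x^w$ is not, and $h\ge r+2$.

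Suppose $C$ is over a line with three punctures. Then $C$ depends on two parameters, and $x^w$ has a zero or a pole over each puncture. If $A\cap x^wA\ne0$, then $x^w$ is a rational function on the line, of degree at least $2$. In any case $\dim(A\cap x^wA)\le r-1$, and $h\ge r+3$.
\end{proof}

\begin{corol}\label{boundary}
A boundary component has codimension at least $m(\beta)-1$.
\end{corol}

\begin{proof}
Let $m=m(\beta)\ge2$. Containing an invariant curve imposes at least $m+1$ conditions. For a facet $F$ of $\Delta$, let $v_1,v_2$ be the primitive edge vectors at a vertex of $F$. Lemma \ref{reducible} applies with $\tau=\conv(0,v_1,v_2)$, $w=v_1+v_2$ and $r=m-2$. So outside a set of codimension at least $m-1$, the surface $X_f$ meets each invariant prime divisor $D$ in an irreducible curve. The class of that curve is a rational multiple of $D|_{X_f}$.
\end{proof}

\section{Noether-Lefschetz loci}\label{loci}

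\subsection{Two preliminary lemmas}
The first lemma is Lefschetz's monodromy argument for a linear system with base points; compare \cite{OS}. We need the following consequence of Brylinski's theorem on the Radon transform (\cite[\S5]{Bry}, \cite[Chapter IV]{KW}). Let $\mathcal P$ be a simple perverse sheaf on a projective space. For each $i$, the groups $H^i(E,\mathcal P|_E)$, with $E$ a general hyperplane, form a local system with at most one nonconstant composition factor, counted with multiplicity.

\begin{lemma}\label{monodromy}
Let $f\in U$ and let $\Lambda\subset V$ be a subspace. Assume that the rational map $\Phi$ defined by $\C f+\Lambda$ is birational onto its image, and that $\rk_C\Lambda\ge2$ for every irreducible curve $C\subset X_f\cap\T$. If a period $P_b$ of $\lambda$, with $b\ne0$, vanishes on $f+\Lambda$ near $f$, then $\lambda$ restricts to zero on $X_f\cap\T$.
\end{lemma}

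\begin{proof}
Let $\Omega\subset\T$ be the open set where $\Lambda$ has no base points and $\Phi$ is quasi-finite. By the rank assumption it contains all but finitely many points of $X_f\cap\T$. Over a small enough Zariski open subset of $\PP(\C f+\Lambda)$, consider the local system $\mathcal H$ with fibres $H^2(X_g,\C)$. Let $\mathcal K\subset\mathcal H$ be the kernel of the restriction to $X_g\cap\Omega$. We show that $\mathcal H/\mathcal K$ is irreducible.

Choose a dense open set $\Omega'\subset\Omega$ on which $\Phi$ is an embedding. A prime divisor of $\Omega$ outside $\Omega'$ is principal, and by Bertini's theorem it meets the general $X_g$ in an irreducible curve. That curve has class zero in $X_g\cap\Omega$. The other components of $\Omega\setminus\Omega'$ meet the general $X_g$ in finite sets. So $\mathcal K$ is also the kernel of the restriction to $X_g\cap\Omega'$.

The fibres of $\mathcal K$ are spanned by curves and contain an ample class, so they are nondegenerate by the Hodge index theorem. By duality the image of $H^2_c(X_g\cap\Omega')$ in $\mathcal H$ is $\mathcal K^\perp$. Hence $\mathcal H/\mathcal K$ is the image of
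$$H^2_c(X_g\cap\Omega')\longrightarrow H^2(X_g\cap\Omega').$$
This map factors through $H^{-1}(E_g,\mathcal P|_{E_g})$, where $E_g$ is the hyperplane given by $g$ and $\mathcal P$ is the intersection complex of the closure of $\Phi(\Omega')$. So $\mathcal H/\mathcal K$ has at most one nonconstant composition factor.

Next apply Deligne's theorems \cite[\S4]{Del} to a resolution of the family. The system $\mathcal H$ is semisimple, so a constant factor lifts to an invariant class. The restriction of this class to $X_g\cap\Omega$ comes from a class of weight two on the incidence variety $\{([g],x):x\in X_g\cap\Omega\}$, which is a projective bundle over $\Omega$. The group $H^2(\Omega)$ has no part of weight two, since $\Omega$ is open in $\mathbb A^3$. The tautological class of the bundle is zero on $X_g\cap\Omega$. So the invariant class lies in $\mathcal K$, and $\mathcal H/\mathcal K$ is irreducible.

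The flat sections that pair to zero with $\omega_b$ identically form a proper local subsystem of $\mathcal H$. It contains $\mathcal K$, hence equals $\mathcal K$. Thus $\lambda$ vanishes on $X_g\cap\Omega$ for general $g$ near $f$, and therefore on $X_f\cap\Omega$. Adding finitely many smooth points does not change $H^2$.
\end{proof}

Let $Z\subset U$ be a locally closed complex submanifold on which all periods of $\lambda$ vanish. For a subspace $\Lambda\subset V$, put
$$s(\Lambda)=\min_{f\in Z}\ \bigl(\dim\Lambda-\dim_f(Z\cap(f+\Lambda))\bigr).$$
Then $s(V)=\codim Z$, and $s(\Lambda')\le s(\Lambda)$ for $\Lambda'\subset\Lambda$. The second lemma tells how to make this inequality strict. The last part of its proof is the classical argument for the linearity of contact loci.

\begin{lemma}\label{descent}
Assume that for every $f\in Z$ and $b\ne0$, the germ of $P_b$ on $f+\Lambda$ at $f$ is nonzero. Then $s=s(\Lambda)\ge1$. Let $I$ be a space of Laurent polynomials with $\dim I\ge2$ and $x^uI^s\subset V^\circ$ for some $u\in M$. Then there are a connected manifold $Y$ and holomorphic maps $\alpha\colon Y\to\Lambda^*\setminus0$ and $p\colon Y\to I^*\setminus0$ such that:
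\begin{enumerate}
\item[(i)] the relations \eqref{relation} hold at every point of $Y$;
\item[(ii)] if a subspace $\Lambda'\subset\Lambda$ is annihilated by $\alpha$ and its first derivatives at some point of $Y$, then $s(\Lambda')\le s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $s\ge1$. Choose a connected manifold $Y\subset Z\cap(f_0+\Lambda)$ of codimension $s$ in $f_0+\Lambda$. Let $k\ge1$ be the least order of a derivative along $\Lambda$ of some $P_b$, $b\in x^uI^s$, that does not vanish identically on $Y$. At a general $f\in Y$, formula \eqref{deriv} gives a nonzero linear form on $\Lambda^kx^uI^s$. The derivatives of order $k-1$ vanish on $Y$, so this form annihilates $(T_fY)\Lambda^{k-1}x^uI^s$. Hence $(T_fY)I^s\ne\Lambda I^s$.

Lemma \ref{eigen} gives $\alpha_f,p_f$ satisfying \eqref{relation} and $\alpha_f(T_fY)=0$. These conditions are analytic. After shrinking $Y$ we can therefore choose $\alpha_f,p_f$ holomorphically, and assume that
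$$\mu\colon Y\times\C^*\to\Lambda^*,\qquad\mu(f,t)=t\alpha_f$$
has constant rank $e$.

Fix $f_1\in Y$. Near $(f_1,1)$ the image of $\mu$ is a manifold $\mathcal A$. The annihilator $\Lambda_1\subset\Lambda$ of its tangent space at $\alpha_{f_1}$ has codimension $e$. It is the largest subspace annihilated by $\alpha$ and its first derivatives at $f_1$.

The function $\phi=\langle\mu,f-f_0\rangle$ satisfies $d\phi=\langle d\mu,f-f_0\rangle$, because $\alpha_f(T_fY)=0$. So $\phi$ descends to $\mathcal A$, where its differential at $\mu(f,t)$ is the restriction of $f-f_0$ to the tangent space. It follows that $f-f_1\in\Lambda_1$ along the fibre of $\mu$ through $(f_1,1)$. This fibre embeds in $Y$ and has dimension
$$\dim Y+1-e=\dim\Lambda_1-(s-1).$$
Thus $s(\Lambda_1)\le s-1$.
\end{proof}

\subsection{Lower bounds for the codimension}
All our lower bounds come from the next statement. The notation is that of Section \ref{lines}.

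\begin{thm}\label{main}
Let $r\ge0$ and $r\Theta\preceq\Delta^\circ$. Assume that the polynomials in $V$ vanishing on some curve over a line have codimension greater than $r$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Theta$ is unimodular and $r\Theta+(-\Theta)\preceq\Delta$;
\item[(b)] $q\Theta\preceq\Delta$ for some integer $q\ge\max\{3,r+1\}$;
\item[(c)] $r\ge8$.
\end{enumerate}
Then every component of $\NL(\beta)$ of codimension at most $r$ is a boundary component.
\end{thm}

\begin{proof}
Suppose not. Then there is a connected manifold $Z$, open in a component of codimension at most $r$, such that $\lambda$ is nonzero on $X_f\cap\T$ for all $f\in Z$.

\smallskip\emph{Step 1: shrinking $Z$.} Call a curve in $\T$ \emph{special} if it lies over a line or, in case (c), over a line or a conic. Conics depend on $8$ parameters, and a curve over a conic imposes at least $2r+1$ conditions on $V$. Since $2r-7>r$ in case (c), we may assume that no $X_f$, $f\in Z$, contains a special curve.

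We may also assume that the differences of the exponents of each $f\in Z$ generate $M/M_\Theta$. This is trivial in case (a). In the other cases, after a translation, $q\Theta\subset\Delta$ with $q\ge\max\{3,r\}$. For $\chi\in M/M_\Theta$, the fractional parts of the barycentric coordinates of $\chi$ and $-\chi$ have total sum at most $4$. So one of $\pm\chi$ has a representative in $2\Theta$, and then at least $\binom{q+1}3>r$ representatives in $q\Theta$. The corresponding coefficients cannot all vanish on $Z$. Applying this to every $\chi$, including $0$, gives the claim.

\smallskip\emph{Step 2: admissible spaces.} Call a finite dimensional subspace $\Lambda$ of some $x^a\C[M_\Theta]$ \emph{admissible} if its ratios generate $\C(\PP^3)$ and $\rk_C\Lambda\ge2$ for every curve $C$ that is not special. For instance, $H$ and $H'$ are admissible. Admissibility is preserved under multiplication by a monomial, and by a subspace of $\C[M_\Theta]$ whose base curves are special.

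Let $\Lambda\subset V$ be admissible, $0\ne g\in\Lambda$ and $f\in Z$. By Step 1, no nontrivial element of the Galois group $\ker\pi$ fixes $f/g$. So $\C f+\Lambda$ defines a birational map. Lemma \ref{monodromy} now shows that the assumption of Lemma \ref{descent} holds. In particular
\begin{equation}\label{positive}
1\le s(\Lambda)\le r\qquad\text{for every admissible }\Lambda\subset V .
\end{equation}

\smallskip\emph{Step 3: substitutions.} Write $H_p$ and $H'_p$ for the subspaces vanishing at a point $p$. In each situation below, one of the listed substitutions in an admissible $\Lambda\subset V$ lowers $s(\Lambda)$ by at least one. The remaining factor of $\Lambda$ is denoted by $R$.

\smallskip
(1) \emph{Let $\Lambda=I^2R$ with $\dim I\ge3$, where either $I\subset H$, or $I\subset H^2$ and $2s(\Lambda)\le r$. Replace $I$ by a suitable hyperplane in it.}

Lemma \ref{descent} applies to $I$, since $I^{s(\Lambda)}\subset H^r$. By \eqref{relation}, $\alpha$ annihilates $(\ker p)IR$. Let $h,h'$ be local holomorphic sections of $\ker p$, and let $g\in R$. Differentiating $\alpha(hh'g)=0$ gives
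$$\dot\alpha(hh'g)=-\alpha(\dot hh'g+h\dot h'g)=0 .$$
So part (ii) of the lemma applies to $(\ker p)^2R$.

\smallskip
(2) \emph{Let $\Lambda=H^2R$, and let $J\subset H$ be a given pencil. Replace $H^2$ by $JH$, or by $H_p^2$ for some $p$ with $J\not\subset H_p$.}

Apply Lemma \ref{descent} to $H$. If $J\subset H_p$ all along $Y$, then $\alpha$ annihilates the fixed space $JHR$ identically, and so do its derivatives. Otherwise argue as in (1), at a point where $J\not\subset H_p$.

In the second case $J^2H_p^2$ is admissible. Indeed $J\cap H_p\ne0$ and $J+H_p=H$, so its ratios generate $\C(\PP^3)$. Moreover $J$ vanishes only on a line, and $H_p$ has rank one only on lines.

\smallskip
(3) \emph{Let $\Lambda=HH'R$. Replace $HH'$ by some $y_iH'$, or by $H_pH'_p$ for some $p\in\T_0$.}

Apply Lemma \ref{descent} to $H$. If $p(y_i)=0$ all along $Y$, then $\alpha$ annihilates $y_iH'R$ identically. If this happens for no $i$, work near a point where $p\in\T_0$. By \eqref{relation},
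$$\alpha(gy_i/y_j)=\alpha(g)\,p(y_i)/p(y_j)\qquad(g\in R).$$
So $\alpha$ annihilates $H_pH'R$ and $HH'_pR$. As in (1), its first derivatives annihilate $H_pH'_pR$.

The space $H_pH'_p$ is admissible. The condition on ranks follows from that for $H_p$. For the ratios, take $p=(1,1,1,1)$, and let $z,z'\in\T_0\setminus\{p\}$ have the same image under both $H_p$ and $H'_p$. Then $z'_i=a+bz_i$ and $1/z'_i=a'+b'/z_i$ with $bb'\ne0$, so that
$$(a+bz_i)(a'z_i+b')=z_i\qquad(i=0,\dots,3).$$
If the $z_i$ take at least three values, this quadratic equation is an identity. Then $a=0$ and $z'=z$.

\smallskip\emph{Step 4: counting.} Substitution (1) can be applied twice to a factor $H^2$. It leaves the square of a pencil, whose base locus is a line. We now make at least $r$ successive substitutions, with all spaces admissible. This contradicts \eqref{positive}.

In case (a), start from $x^aH^rH'\subset V$. Apply (1) twice to each of $\lfloor r/2\rfloor$ factors $H^2$. If $r$ is odd, finish with (3).

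In case (b), start from $x^aH^q\subset V$. Apply (1) twice to each of $\lfloor(q-1)/2\rfloor$ factors $H^2$. If $q$ is even, finish with (2), taking for $J$ one of the pencils already obtained. This makes $q-1\ge r$ substitutions.

In case (c), start from $x^aH^{r-4}H^4\subset V$. Treat $H^{r-4}$ as in case (b), which makes $r-5$ substitutions. One more application of (1) turns $H^4$ into $I^2$, where $I=H_pH$ has dimension $9$. Now $2s(\Lambda)\le8\le r$, so we can apply (1) four times to $I$. The resulting spaces of quadrics have dimension at least $5$. Their base curves impose at most $5$ conditions on quadrics, so they are lines or conics.
\end{proof}

\begin{thm}\label{gorenstein}
Let $\var$ be a simplicial toric threefold, and let $\eta$ and $\beta=\beta_0+n\eta$ be ample Cartier classes, $n\ge3$. A component of $\NL(\beta)$ which is not a boundary component has codimension at least $n$. It has codimension at least $n+1$ if $n\ge8$ or $m(\beta)>n$. In all cases
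$$\codim\NL(\beta)\ge\min\{n+1,\ m(\beta)-1\}.$$
\end{thm}

\begin{proof}
A vertex tetrahedron $\Theta$ satisfies $\Theta\preceq\Delta_\eta$ and $n\Theta\preceq\Delta^\circ$. So Lemma \ref{linecount}(ii) applies for $r\le n$. Use Theorem \ref{main}(b) with $(q,r)=(n,n-1)$, or with $(q,r)=(n+1,n)$ if $m(\beta)>n$. If $n\ge8$, use (c) with $r=n$. The last claim follows from these bounds and Corollary \ref{boundary}.
\end{proof}

\begin{corol}\label{Fano}
In the situation of Theorem \ref{gorenstein}, $\codim\NL(\beta)\ge n$ if $\var$ is Fano, and $\codim\NL(\beta)\ge n-1$ if $\beta_0$ is nef.
\end{corol}

\begin{proof}
The class $\beta_0$ is Cartier. So $m(\beta)\ge n+1$ in the first case, and $m(\beta)\ge n$ in the second.
\end{proof}

\begin{thm}\label{simplicial}
Let $\beta$ be an ample Cartier class on a simplicial toric threefold $\var\ne\PP^3$. Then $\codim\NL(\beta)\ge m(\beta)-2$.
\end{thm}

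\begin{proof}
We may assume $m=m(\beta)\ge3$. Put $r=m-3$, and translate $\Delta$ so that it contains $m\Theta$ for a vertex tetrahedron $\Theta$. Since $-\Theta\preceq3\Theta$, we have $r\Theta+(-\Theta)\preceq\Delta$. We check that $r\Theta\preceq\Delta^\circ$, which also shows that $V^\circ\neq0$.

If $\Theta$ is not unimodular, take a nonzero class in $M/M_\Theta$ and reduce its barycentric coordinates modulo $\Z$ to the interval $(0,1]$. Their sum is an integer at most $3$. So $3\Theta$ has an interior lattice point, which suffices.

If $\Theta$ is unimodular, then $\Delta\ne m\Theta$ because $\var\ne\PP^3$. So $\Delta^\circ$ contains the relative interior of a facet of $m\Theta$, say the one opposite to $mv_j$. It then contains $\sum_{i\ne j}v_i+r\Theta$.

Now apply Lemma \ref{linecount}(i), Theorem \ref{main}(b) with $q=m$, and Corollary \ref{boundary}.
\end{proof}

\section{Components of minimal codimension}\label{small}

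\subsection{Surfaces containing an invariant curve}
In this subsection and the next, $\var$ is smooth, $\beta$ is ample and $\beta-\beta_0$ is nef. Let $C$ be an invariant curve, with $\ell=\beta\cdot C$ and $N_{C/\var}=\cO(a)\oplus\cO(b)$. Put
\begin{equation}\label{cC}
c(C)=\ell+1-h^0(N_{C/\var})=\min\{\ell+1,\ \ell-a,\ \ell-b,\ \ell-1-a-b\}.
\end{equation}
The last entry is $(\beta-\beta_0)\cdot C+1$. In suitable lattice coordinates, the four facets of $\Delta$ meeting the edge of $C$ are given by
$$u_1,u_2,u_3\ge0,\qquad u_1+au_2+bu_3\le\ell .$$
So in the two facets containing that edge, the rows of lattice points next to the edge have lengths $\ell-a$ and $\ell-b$. Such a length is zero only if the facet is a unimodular triangle, that is, the facet of a plane. We call $C$, and its edge, \emph{ordinary} if $C$ is not contained in a plane. In that case $c(C)\ge1$.

\begin{prop}\label{upper}
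Let $C$ be ordinary. The general surface $X\in|\beta|$ containing $C$ is smooth. The class of $C$ in $X$ does not come from $\var$, and defines a component of codimension $c(C)$.
\end{prop}

\begin{proof}
The base locus of the surfaces containing $C$ is invariant and has only two fixed points, so it is $C$. The normal derivative along $C$ of a general equation is a pair of general binary forms, of degrees $\ell-a$ and $\ell-b$. These have no common zero, so $X$ is smooth by Bertini's theorem. By adjunction $C^2=-2-(\beta-\beta_0)\cdot C<0$.

The differential of the $(0,2)$ part of the class of $C$ is, up to a nonzero constant, the composite
$$V\longrightarrow H^0(\cO_C(\beta))\longrightarrow H^1(N_{C/X})\longrightarrow H^2(\cO_X),$$
where the last arrow is the semiregularity map \cite{Bloch}. The first arrow is surjective. The last is injective, being dual to the restriction $H^0(K_X)\to H^0(K_X|_C)$; the latter is onto because $\beta-\beta_0$ is nef. The kernel of the middle arrow is $H^0(N_{C/\var})$. So the composite has rank $c(C)>0$. Hence the class does not come from $\var$, and its Hodge locus has codimension at least $c(C)$ at $X$.

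The two affine charts of $\var$ covering $C$ form the total space of $N_{C/\var}$. Its sections give a family of deformations of $C$ of dimension $h^0(N_{C/\var})$. Containing one of them is expressed by $\ell+1$ equations, and $C$ is rigid in $X$. So the Hodge locus has codimension at most $c(C)$.
\end{proof}

\subsection{The exact codimension}

\begin{thm}\label{exact}
Let $\var$ be a smooth projective toric threefold, and let $\beta$ be an ample class with $\beta-\beta_0$ nef. Then $\codim\NL(\beta)$ is the minimum of $\beta\cdot C+1-h^0(N_{C/\var})$ over the invariant curves $C$ not contained in a plane.
\end{thm}

\begin{proof}
Call this minimum $r+1$. By Proposition \ref{upper}, we only have to exclude components of codimension at most $r$. By \eqref{cC}, an ordinary edge has length at least $r$, and so does the corresponding edge of the polytope of $\beta-\beta_0$. The two rows next to it have length at least $r+1$. We shall deduce:
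\begin{enumerate}
\item[(A)] there is a unimodular $\Theta$ with $r\Theta\preceq\Delta^\circ$ and $r\Theta+(-\Theta)\preceq\Delta$;
\item[(B)] every facet, except those of planes, satisfies the hypothesis of Lemma \ref{reducible}.
\end{enumerate}

\emph{Away from the planes.} Suppose that the three edges at a vertex are ordinary, and take them as coordinate axes. Let $\Theta$ be the standard tetrahedron and $u=(1,1,1)$. Then $u+r\Theta\subset\Delta^\circ$. Up to permutation of the coordinates, the vertices of $u+r\Theta+(-\Theta)$ are among
$$(1,1,1),\quad(r+1,1,1),\quad(r,1,1),\quad(0,1,1),\quad(r+1,0,1).$$
The last two lie in rows next to the edges, and the third lies between the second and the fourth. This gives (A).

Similarly, a facet with two consecutive ordinary edges contains the points $(0,0)$, $(r,0)$, $(0,r)$, $(1,1)$, $(r+1,1)$, $(1,r+1)$, in the coordinates given by those edges. So it satisfies (B), with $\tau$ the standard triangle and $w=(1,1)$.

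\smallskip\emph{Next to a plane.} A plane has normal bundle $\cO(-k)$ with $k\ge2$, because $\beta-\beta_0$ is nef. Its facet $G$ and the three adjacent facets are given by
$$u_1,u_2,u_3\ge0,\qquad u_2+u_3\le1+ku_1 .$$
The vertices of $G$ are $g_0=0$, $g_1=(0,1,0)$, $g_2=(0,0,1)$. The edges leaving $G$ at these vertices have directions $w_0=(1,0,0)$, $w_1=(1,k,0)$, $w_2=(1,0,k)$. They are ordinary, since the adjacent divisors contain a curve of self-intersection $-k$ and so are not planes.

Put $\Theta_1=\conv(0,w_0,w_1,w_2)$. Then $G+r\Theta_1$ is the convex hull of the points $g_i$ and $g_i+rw_i$, so it lies in $\Delta$. The same argument for the polytope of $\beta-\beta_0$ gives $u+r\Theta_1\subset\Delta^\circ$, where $u=(1,1,1)$. The tetrahedron
$$\Theta=\conv\bigl(0,(1,1,1),(1,0,1),(1,1,0)\bigr)$$
is unimodular and lies in $\Theta_1$, as $k\ge2$. Moreover $u+(-\Theta)=\conv(u,G)$. This gives (A).

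The adjacent facet $u_3=0$ contains $r\tau$, where $\tau=\conv(0,(1,0),(1,k))$. The rows next to its two edges leaving $G$ contain $(1,1)$, $(r+1,1)$ and $(r+1,k(r+1))$. So this facet also contains $(1,1)+r\tau$, and satisfies (B) with $w=(1,1)$. The other two adjacent facets are symmetric. Thus (A) and (B) hold in all cases.

\smallskip\emph{Conclusion.} Let $Z$ be a component of codimension at most $r$. By (A), Lemma \ref{linecount}(i) and Theorem \ref{main}(a), it is a boundary component. Let $f\in Z$ be general. Then $X_f$ contains no ordinary curve, since that imposes $\ell+1>r$ conditions. It meets each plane in a line, whose class comes from $\var$. By (B), its intersection with any other invariant prime divisor $D$ has at most one irreducible component besides such lines. Since $D|_{X_f}$ comes from $\var$, so does the class of that component. Hence all curves in $X_f\setminus\T$ have classes coming from $H^2(\var,\Q)$. So does $\lambda$, a contradiction.
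\end{proof}

Since $\chi(N_{C/\var})=\beta_0\cdot C$, we obtain:

\begin{corol}\label{exacteta}
Let $\var$ be smooth, and let $\eta$ and $\beta=\beta_0+n\eta$ be ample, $n\ge0$. Then
$$\codim\NL(\beta)=\min_{C\ \mathrm{ordinary}}\bigl(n\,\eta\cdot C+1-h^1(N_{C/\var})\bigr).$$
\end{corol}

For $\PP^3$ this is the value $d-3$ of \cite{Green,Voisin}.

\subsection{Examples}

\begin{ex}\label{scrolls}
Let $\var=\PP(\cO(a_1)\oplus\cO(a_2)\oplus\cO(a_3))$ over $\PP^1$, with $1\le a_1\le a_2\le a_3$, and let $\eta$ be the tautological class. The invariant curves are lines in fibres, and three sections $C_i$ of $\eta$-degree $a_i$ with normal bundles $\bigoplus_{j\ne i}\cO(a_i-a_j)$. If $n\geq0$ and $\beta=\beta_0+n\eta$ is ample, Corollary \ref{exacteta} gives
$$\codim\NL(\beta)=\min\Bigl\{n+1,\ na_1+1-\sum_{j=2,3}\max\{0,a_j-a_1-1\}\Bigr\}.$$

Take $(a_1,a_2,a_3)=(1,1,k+2)$ with $0\le k\le n$. Then $\beta\cdot C_1=n+1-k$, the class $\beta$ is ample, and
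$$\codim\NL(\beta)=n+1-k .$$
Concretely, containing $C_1$ imposes $n+2-k$ conditions, and $C_1$ moves in a ruling of the divisor $D=\PP(\cO(1)^{\oplus2})\simeq\PP^1\times\PP^1$. For $n\geq1$ the surfaces have finite stabilizers in $\operatorname{Aut}(\var)$, so the codimension in moduli is the same.

The class $\eta$ is primitive, and both $\eta$ and $\beta$ are $0$-regular with respect to $\eta$. Indeed, the required groups $H^1$ vanish because $0$ and $\beta-\eta$ are nef. The groups $H^2$ and $H^3$ vanish for every line bundle of degree at least $-2$ on the fibres. So the example contradicts \cite[Theorems 4.11 and 4.12]{BG} for $k\ge2$, and the theorem of \cite{LanMar} for $k\ge1$.

The step that fails in those proofs is the assertion that the Jacobian ideal has no base points in degree $\beta$. Here all vector fields of $\var$ are tangent to $D$, so the singular points of $X_f\cap D$ are base points. For general threefolds this difficulty is pointed out in \cite[\S3]{LopMac}.
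\end{ex}

\begin{rem}\label{regular}
By \cite[Proposition 3.6]{BG}, an ample Cartier class $\eta$ is $0$-regular exactly when $2\Delta_\eta$ has no interior lattice point. By \cite{BN}, $\Delta_\eta$ is then a Lawrence prism or the exceptional simplex. The simplicial Gorenstein threefolds in this list are $\PP^3$, the scrolls above, and $\PP[1,1,2,2]$. On the last one $m(\beta)=n+3$, and Theorem \ref{simplicial} gives the bound $n+1$.
\end{rem}

\begin{ex}\label{sharp}
On $\PP^1\times\PP^2$ with $\beta=(m,m)$, $m\ge3$, the codimension is $m-2$. So Theorem \ref{simplicial} is sharp.

Let $\var=\PP(\cO\oplus\cO(k))$ over $\PP^2$, with $k=2$ or $3$. It is Fano for $k=2$, and $\beta_0$ is nef for $k=3$. Let $\eta$ have degree one on the fibres and on the lines of the negative section. These lines have normal bundle $\cO(1)\oplus\cO(-k)$. For $\beta=\beta_0+n\eta$, $n\ge3$, the codimension is $n+2-k=m(\beta)-1$. So the last bound of Theorem \ref{gorenstein} and both bounds of Corollary \ref{Fano} are sharp.
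\end{ex}

\begin{thebibliography}{99}
\bibitem{BC} V. Batyrev and D. Cox, \emph{On the Hodge structure of projective hypersurfaces in toric varieties}, Duke Math. J. 75 (1994), 293--338.
\bibitem{BN} V. Batyrev and B. Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. 7 (2007), 195--207.
\bibitem{Bloch} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972), 51--66.
\bibitem{BG} U. Bruzzo and A. Grassi, \emph{The Noether-Lefschetz locus of surfaces in toric threefolds}, Commun. Contemp. Math. 20 (2018), no. 5; arXiv:1508.01895.
\bibitem{BM1} U. Bruzzo and W. D. Montoya, \emph{Codimension bounds for the Noether-Lefschetz components for toric varieties}, Eur. J. Math. 8 (2022), 806--814.
\bibitem{BM2} U. Bruzzo and W. D. Montoya, \emph{An asymptotic description of the Noether-Lefschetz components in toric varieties}, arXiv:1905.01570.
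\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.
\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem{Green} M. Green, \emph{A new proof of the explicit Noether-Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.
\bibitem{KW} R. Kiehl and R. Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.
\bibitem{LanMar} V. Lanza and I. Martino, \emph{On the codimension of Noether-Lefschetz loci for toric threefolds}, arXiv:1807.11426.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{LopMac} A. F. Lopez and C. Maclean, \emph{Explicit Noether-Lefschetz for arbitrary threefolds}, Math. Proc. Cambridge Philos. Soc. 143 (2007), 323--342.
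\bibitem{Otw} A. Otwinowska, \emph{Sur les vari\'et\'es de Hodge des hypersurfaces}, preprint, 2004.
\bibitem{OS} A. Otwinowska and M. Saito, \emph{Monodromy of a family of hypersurfaces containing a given subvariety}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 365--386.
\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Sum of sets in several dimensions}, Combinatorica 14 (1994), 485--490.
\bibitem{Voisin} C. Voisin, \emph{Une pr\'ecision concernant le th\'eor\`eme de Noether}, Math. Ann. 280 (1988), 605--611.
\end{thebibliography}

\end{document}
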